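\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tr}{\mathfrak t}
\newcommand{\gw}{\mathrm{gw}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\capa}{cap}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
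\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Interlacement limits and the giant vacant component\\ for branching random walks on sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\slshape\bfseries Abstract.}
We study a critical branching random walk on a large sparse graph, conditioned to have a total population proportional to the number of edges. For every locally convergent sequence of graphs with uniformly integrable degrees, all local limits of its trace are branching interlacements at a possibly random level. No mixing or moment assumption is needed. If the offspring variance is finite and the graphs are large-set expanders, then the level is deterministic and the interlacement also determines the global structure of the vacant set. At every level, the critical one included, the density of the largest vacant component converges to the percolation probability of the vacant set of the interlacement, and all other components are sublinear. This probability is continuous in the level. The results on expanders include the ordinary random walk, for which they extend the phase transition of \v{C}ern\'y, Teixeira and Windisch from regular, locally tree-like graphs to arbitrary local limits and identify the density of the giant.

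\bigskip
\tableofcontents

\section{Introduction}

Random interlacements were introduced by Sznitman \cite{Szn10} to describe what a long random walk on a large finite graph looks like near a typical vertex; see \cite{Win08} for the torus and \cite{Tei09} for the construction on general graphs. They come with a prediction about the \emph{vacant set}, the set of vertices that the walk has not visited. It should have a giant component exactly when the vacant set of the interlacement percolates, and the density of the giant should be the percolation probability.

Zhu \cite{Zhu18} constructed interlacements for critical branching random walks on $\Z^d$, $d\ge5$, and identified them as local limits on tori. Schapira \cite{Sch25} proved that their vacant set has a non-trivial phase transition. Dereich and Maiwald \cite{DM21} constructed the intensity measures, called branching quasi-processes, for general branching Markov chains. They presented this as a first step towards local limit theorems on random graphs and, beyond those, towards vacant set percolation.

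This article carries out both steps. We first show that mixtures of branching interlacements are the \emph{only} possible local limits, on any sequence of sparse graphs. We then prove the prediction above for every locally convergent sequence of large-set expanders. This class contains all expanders of bounded degree, the giant components of Erd\H{o}s--R\'enyi and inhomogeneous random graphs, and preferential attachment graphs.

To our knowledge the second result is new for the ordinary random walk as well. The study of its vacant set on expanders was proposed in \cite{BS08}. \v{C}ern\'y, Teixeira and Windisch \cite{CTW11} located the threshold, and proved uniqueness of the giant, for regular expanders with at most one cycle in each ball of logarithmic radius. They rely on the fact that vacant clusters on a tree are branching processes. Finer results exist for particular random graphs, where the vacant set is again a tractable random graph \cite{CF13,CT13,Was15,CH22}. Dereich \cite{Der24} proved local limit theorems for the ordinary walk and related them to the giant in the manner of \cite{Hof21}, where the passage from large clusters to a single giant remains to be verified for each model. The torus, which is not an expander, is treated in \cite{DGRST}. For independent percolation on expanders, see \cite{ABS04,BNP11,KLS20,ABS23}.

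The standard tool for independent percolation is sprinkling \cite{AKS82}. It does not apply directly here. On a graph of large girth one cannot free a vertex without rerouting a long stretch of the walk, so sprinkling has too little randomness to merge clusters of which one only knows that they are large. We proceed differently. We approximate the trace, up to a small density of errors, by a cloud of conditionally independent pieces of bounded size. We show that infinite vacant clusters of the limit cannot be cut into finite pieces at small cost. This leaves only subexponentially many essentially different sparse cuts of the vacant set. Sprinkling then produces a giant that is robust enough to survive the approximation errors.

Several ingredients come from earlier work. Cutting a conditioned tree into small trees is also the starting point of \cite{Zhu18}. For the ordinary walk we use soft local times \cite{PT15} to stitch short paths together, an idea of Borb\'enyi, R\'ath and Rokob \cite{BRR22}. The arguments on ends and the greedy removal of sets with small boundary follow \cite{BK89,BLS99,LS99}. Counting sparse cuts through eigenvalues is in the spirit of \cite{ABS15}.

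The next section contains the notation, the main results (Theorems~\ref{thm:local} and~\ref{thm:giant}) and a guide to the proofs.

\section{Preliminaries and main results}\label{sec2}

All graphs are simple, connected and locally finite. For sets of vertices we write $\deg(A)=\sum_{x\in A}\deg(x)$, and $e(A,A')$ for the number of edges between disjoint sets $A$ and $A'$. Balls are denoted by $B(x,r)$. The transition matrix of simple random walk is $P$, and $\tilde P=(I+P)/2$.

Throughout, $G_n$ is a deterministic graph with vertex set $V_n$ of size $n$, where $n\to\infty$ along some sequence, and $o_n$ is an independent uniform vertex. We always assume that
\begin{itemize}
\item $(G_n,o_n)$ converges locally in distribution to a random rooted graph $(G,o)$, and
\item the variables $\deg(o_n)$ are uniformly integrable.
\end{itemize}
Put $M=\deg(V_n)$, which is of order $n$, and $\pi=\deg/M$. Uniform integrability implies that for all $\eps>0$ and $r\in\N_0$ there is $\delta>0$ such that, for all $n$ and $A\subset V_n$,
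\begin{equation}\label{eq:small}
|A|\le\delta n\quad\Longrightarrow\quad \deg\Bigl(\bigcup_{x\in A}B(x,r)\Bigr)\le\eps n .
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\pi)$ and $\cE(f)=\langle f,(I-P)f\rangle_\pi$. A randomly decorated $G_n$ \emph{converges locally in probability} if, for each $r$, the empirical distribution of its $n$ decorated $r$-balls converges in probability to the law of the decorated $r$-ball of the limit.

Fix an offspring distribution $(d(k))_{k\in\N_0}$ with mean one. We speak of the \emph{branching case} if $d(1)<1$ and of the \emph{path case} if $d(1)=1$.

\begin{definition}
Let $T_m$ be the Galton--Watson tree with offspring distribution $d$ conditioned to have $m$ individuals. In the path case it is a path with $m$ individuals. Give the root a $\pi$-distributed position, and let each other individual $i$ obtain its position $X_i\in V_n$ by an independent $P$-step from the position of its parent. We put
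\[
L_n(x)=\#\{i\in T_m: X_i=x\},\qquad \cV_n=\{x\in V_n:L_n(x)=0\}.
\]
We always take $m=m_n$ such that $T_m$ exists and $m/M\to u\in(0,\infty)$.
\end{definition}

The limit is built from Aldous' infinite tree $\IT$, see \cite{Ald91}. It has a spine $v_0,v_1,\dots$ in which $v_{k+1}$ is the parent of $v_k$. The individual $v_0$ has a $d$-distributed number of children. Each $v_{k+1}$ has $j$ children with probability $j\,d(j)$, and $v_k$ is a uniformly chosen one of them. All children off the spine start independent Galton--Watson trees. In the path case $\IT$ is a doubly infinite path.

On a given graph, let $\Q_x$ be the law of the $\IT$-indexed simple random walk with $X_{v_0}=x$. For a tree with positions, $L(x)$ denotes the number of individuals at $x$, and $L(B)=\sum_{x\in B}L(x)$. The tree is \emph{transient} if $L$ is finite everywhere.

\begin{definition}\label{def:xi}
Let $\Xi$ be the measure on transient trees, without distinguished individual, such that for finite sets $B$ and $F\ge0$
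\begin{equation}\label{eq:xi}
\Xi[F;\,L(B)>0]=\sum_{x\in B}\deg(x)\,\Q_x\Bigl[\frac{F}{L(B)}\Bigr],\qquad \frac1\infty:=0 .
\end{equation}
The \emph{interlacement at level $u$} is the Poisson process with intensity $u\Xi$. We write $L^u$ for the sum of the fields $L$ of its trees, $\cV^u=\{L^u=0\}$ for its vacant set, and
\[
\theta(u)=\P(o\text{ lies in an infinite component of }\cV^u),
\]
where the probability includes the choice of $(G,o)$.
\end{definition}

Appendix~\ref{app} shows that $\Xi$ is well defined and relates it to \cite{DM21}. In the path case it is the measure of \cite{Szn10,Tei09}. For any point process $\omega$ of trees we use $L_\omega$ and $\cV(\omega)$ in the same way.

We consider two further conditions on the graphs.
\begin{itemize}
\item[(E)] \emph{Large-set expansion.} For every $\eps>0$ there is $\delta>0$ such that, for large $n$, one has $e(A,A^c)\ge\delta n$ whenever $\eps n\le|A|\le(1-\eps)n$.
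\item[(S)] The eigenvalues $\lambda$ of $P$ on $G_n$, counted with multiplicity, satisfy
\[
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\frac1n\sum_{1-\eps<\lambda<1}(1-\lambda)^{-2}=0 .
\]
\end{itemize}

\begin{theorem}[Local limits]\label{thm:local}\leavevmode
\begin{enumerate}
\item In the branching case, every subsequence contains a further one along which $(G_n,o_n,L_n)$ converges in distribution to $(G,o,L^U)$. Here $U\ge0$ is a random variable defined jointly with $(G,o)$, with $\E U\le u$, and given $(G,o,U)$ the field $L^U$ is that of the interlacement at level $U$.
\item If $d$ has finite variance and \textup{(E)} holds, then $(G_n,L_n)$ converges locally in probability to $(G,o,L^u)$. In the branching case, \textup{(E)} may be replaced by \textup{(S)}.
\end{enumerate}
\end{theorem}

\begin{theorem}[The giant vacant component]\label{thm:giant}
Suppose that $d$ has finite variance, the path case being allowed, and that \textup{(E)} holds. Let $\cC_1$ and $\cC_2$ be the two largest components of $\cV_n$. Then, for every $u\in(0,\infty)$,
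\[
\frac{|\cC_1|}{n}\to\theta(u)\quad\text{and}\quad\frac{|\cC_2|}{n}\to0\qquad\text{in probability.}
\]
This remains true if $\cV_n$ is altered at $o(n)$ vertices, which may be chosen depending on the walk.
\end{theorem}

\begin{corollary}\label{cor:cont}
Under the assumptions of Theorem~\ref{thm:giant}, $\theta$ is continuous on $[0,\infty)$. In particular $u_*=\sup\{u:\theta(u)>0\}$ lies in $(0,\infty]$, and there is a giant vacant component if and only if $u<u_*$.
\end{corollary}

\begin{remark}\leavevmode
\begin{enumerate}
\item The level $U$ can be random. If $G_n$ consists of two copies of an expander joined by one edge, then almost all individuals stay in the copy that contains the root.
\item Theorems~\ref{thm:local}(2) and~\ref{thm:giant} extend to random graphs that satisfy the assumptions in probability, by passing to subsequences along which they hold almost surely. Examples are random regular graphs, the giant components of Erd\H{o}s--R\'enyi graphs and of inhomogeneous random graphs with irreducible kernel \cite{BJR07,Hof21}, and preferential attachment graphs with at least two edges per new vertex \cite{ABS23}.
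\item Condition (S) holds if $\Tr\tilde P^t-1\le Cnt^{-2-\eps}$ for all $t\ge1$, and hence on tori of dimension at least five.
\item For expanders of bounded degree, $u_*$ is finite. Indeed, $P$ has norm at most some $\rho<1$ on $G$, and $\IT$ has on average $O(k+1)$ individuals at distance $k$ from $v_0$. Hence $\sum_{x\in B}\deg(x)\Q_x[L(B)]\le C\deg(B)$. By \eqref{eq:xi} and Jensen's inequality, $\P(B\subset\cV^u\mid G)\le e^{-u|B|/C}$, and it remains to count paths.
\item Our results are of first order. They do not give logarithmic bounds on the small components, such as the subcritical bound of \cite{CTW11}.
\end{enumerate}
\end{remark}

\begin{example}
Let $G$ be the $\Delta$-regular tree, $\Delta\ge3$, and put $\beta=\Xi(L(o)>0)$. The complement of a finite connected set $B$ has $(\Delta-2)|B|+2$ branches, and the ancestral line of a transient tree ends up in exactly one of them. The tree hits $B$ if and only if it hits the vertex at which that branch is attached. By symmetry each branch contributes mass $\beta/\Delta$, so that
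\[
\P(B\subset\cV^u)=e^{-u\beta}p^{|B|-1},\qquad p=e^{-u\beta(\Delta-2)/\Delta}.
\]
The cluster of a vacant root is therefore that of independent percolation with parameter $p$. Hence $\theta(u)=e^{-u\beta}(1-s^\Delta)$, where $s$ is the smallest non-negative solution of $s=1-p+ps^{\Delta-1}$. On random $\Delta$-regular graphs the giant thus disappears when the density of vacant vertices falls to $(\Delta-1)^{-\Delta/(\Delta-2)}$, for every $d$ of finite variance.
\end{example}

Section~\ref{sec3} approximates the branching walk by a Cox process of subcritical branching Markov chains and proves Theorem~\ref{thm:local}(1). Section~\ref{sec4} identifies the level and gives the corresponding approximation in the path case. Section~\ref{sec5} takes place on the infinite graph and shows that infinite vacant clusters are hard to cut (Theorem~\ref{thm:thin} and Proposition~\ref{prop:cells}). Section~\ref{sec6} combines these results through a general criterion, Theorem~\ref{thm:crit}.

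\section{A Cox approximation and the classification of local limits}\label{sec3}

In this section we are in the branching case. Let $\gw(\tau)$ be the probability that the unconditioned Galton--Watson tree equals the finite plane tree $\tau$. For $\kappa\in(0,1)$ put
\[
z=\sum_\tau\gw(\tau)(1-\kappa)^{|\tau|},\qquad
\gw_\kappa(\tau)=\frac{\gw(\tau)(1-\kappa)^{|\tau|}}{z},\qquad
a=(1-\kappa)\sum_kk\,d(k)z^{k-1}.
\]
Then $\gw_\kappa$ is the Galton--Watson law with offspring distribution $(1-\kappa)d(k)z^{k-1}$, whose mean is $a<1$. Its mean total size is $1/(1-a)$. Both $z$ and $a$ tend to $1$ as $\kappa\downarrow0$. We write $\P^x_\kappa$ for the law of the associated branching random walk started at $x$. A quantity is \emph{negligible} if $\lim_{\kappa\downarrow0}\limsup_{n\to\infty}$ of its modulus is zero.

\begin{construction}
Mark the individuals of $T_m$ independently with probability $\kappa$. The \emph{skeleton} consists of the root, the marked individuals and their ancestors. A \emph{slot} is an individual outside the skeleton whose parent is in the skeleton. A slot together with its descendants is a \emph{bush}. Let $\cF$ be generated by the marked plane tree formed by the skeleton and the slots, together with their positions. Let $\sigma(x)$ be the number of slots at $x$.

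Given $\cF$, let $\omega_\kappa$ be a Poisson process with intensity $\sum_x\sigma(x)\P_\kappa^x$. Its \emph{local level} is
\[
h(x)=\frac{\E[L_{\omega_\kappa}(x)\mid\cF]}{\deg(x)}=\frac1{\deg(x)}\sum_{k\ge0}a^k(\sigma P^k)(x).
\]
\end{construction}

By reversibility $h=\sigma/\deg+aPh$. Both $\sigma/\deg$ and $(1-a)Ph$ have integral $(1-a)\pi(h)$, which gives the first of the bounds
\begin{equation}\label{eq:harm}
\|h-Ph\|_1\le2(1-a)\pi(h),\qquad \cE(h\wedge b)\le(1-a)b^2\quad(b>0).
\end{equation}
For the second, $f=h\wedge b$ satisfies $f\ge aPf$, so $\cE(f)=\langle b-f,Pf-f\rangle_\pi\le(1-a)b^2$.

The \emph{fringe} of an individual consists of it and its descendants. Let $\IT_k$ be the fringe of $v_k$ in $\IT$. Mark $\IT$ as above, and let $J$ be the largest $k$ such that $\IT_k$ has no mark, with $J=-1$ if there is none. For $v$ in generation $k$ of $\tau$, the definition of $\IT$ gives
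\begin{equation}\label{eq:fringe}
\P\bigl((\IT_k,v_0)=(\tau,v)\bigr)=\gw(\tau),\qquad
\P\bigl(J=k,\,(\IT_k,v_0)=(\tau,v)\bigr)=z(1-a)\gw_\kappa(\tau).
\end{equation}
The second identity holds because $\IT_{k+1}\setminus\IT_k$ is unmarked with probability $a$.

\begin{proposition}\label{prop:cox}
For fixed $\kappa$ one has $\E\sigma=\alpha_n\deg$ with $\alpha_n\to uz(1-a)$, and $\pi(h)\to uz$ in $L^1$. Moreover, $\omega_\kappa$ can be coupled with the walk, given $\cF$, so that $\frac1n\E\sum_x|L_n(x)-L_{\omega_\kappa}(x)|$ is negligible.
\end{proposition}

\begin{proof}
For each $\tau$, the proportion of individuals of $T_m$ with fringe $\tau$ converges in probability to $\gw(\tau)$. This holds for every critical $d$ \cite[Theorem 7.12]{Jan12}. By \eqref{eq:fringe}, the empirical law over $i\in T_m$ of the fringe of the parent of $i$, pointed at $i$, converges in probability to the law of $(\IT_1,v_0)$. Distinct copies of one fringe are disjoint, so the same is true with the marks. Up to errors that are $o(m)$ in probability, there are therefore $z(1-a)m$ slots and $z(1-a)\gw_\kappa(\tau)m$ bushes of shape $\tau$, and the bushes have total size $\P(J\ge0)m=zm$. Given the marked tree, each position has law $\pi$. The first two claims follow.

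Given $\cF$, the shapes of the bushes are i.i.d.\ with law $\gw_\kappa$, conditioned on their total size. In particular they are exchangeable. Draw equally many independent shapes from $\gw_\kappa$, pair them with the true shapes so that as many pairs as possible agree, and assign the pairs to the slots by a uniform permutation. Use the same steps for agreeing pairs. This couples the bushes with conditionally independent ones. Both families have expected total size $(z+o(1))m$. So do the agreeing bushes, by the counts above and the identity $z(1-a)\sum_\tau|\tau|\gw_\kappa(\tau)=z$. The unpaired bushes thus have expected total size $o(m)$.

It remains to replace the single independent bush at each slot by a Poisson$(1)$ number of them. Fix $k$ and put $p=\gw_\kappa(|\tau|\ge k)$. Bushes of size less than $k$ contribute an expected error of at most $2k$ per slot. The numbers of the other bushes are Bernoulli$(p)$ and Poisson$(p)$, and can be coupled with expected difference at most $p^2$. Their mean size is at most $1/(p(1-a))$. The total expected error is at most
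\[
\bigl(2k(1-a)+\gw(|\tau|\ge k)+o(1)\bigr)m .
\]
Let $\kappa\downarrow0$ and then $k\to\infty$.
\end{proof}

Fix $r$, and let $B$ be the $r$-ball around the root of a rooted graph. For a field $l$ with $l(B)>0$ define the measure $\psi(l)=\delta_{l|_B}/l(B)$ on $\N_0^B\setminus\{0\}$, with $\psi(l)=0$ if $l(B)=\infty$. Write $L^{(k)}$ for the field of $\IT_k$ and $L^{(\infty)}=L$, and put
\[
\Lambda_k=\sum_{x\in B}\deg(x)\,\Q_x[\psi(L^{(k)})]\qquad(k\le\infty).
\]
For finite $k$ this is a continuous function of the rooted graph, since $\IT_k$ is finite. As $k\to\infty$, either $L^{(k)}|_B$ is eventually constant or $L^{(k)}(B)\to\infty$. Hence $\psi(L^{(k)})\to\psi(L)$ and $\Lambda_k\to\Lambda_\infty$ in the total variation norm $\|\cdot\|$. By \eqref{eq:xi}, the vector $L^u|_B$ is compound Poisson with L\'evy measure $u\Lambda_\infty$.

On $(G_n,o_n)$ and given $\cF$, the vector $L_{\omega_\kappa}|_B$ is compound Poisson with L\'evy measure
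\[
\Lambda=\sum_y\sigma(y)\,\E_\kappa^y\Bigl[\sum_{i:X_i\in B}\psi(L)\Bigr].
\]

\begin{proposition}\label{prop:levy}
One has $\displaystyle\lim_{k\to\infty}\limsup_{\kappa\downarrow0}\limsup_{n\to\infty}\E\bigl[\|\Lambda-h(o_n)\Lambda_k\|\wedge1\bigr]=0$.
\end{proposition}

\begin{proof}
We use repeatedly that, by reversibility, a walk indexed by a fixed finite tree and started from the measure $\deg$ does not depend on the individual at which it is started.

Define $\Lambda'$ as $\Lambda$, but omit the individuals $i$ of generation less than $k$, and for the others replace $L$ by the field of the fringe of the $k$-th ancestor of $i$. By $\E\sigma=\alpha_n\deg$ and \eqref{eq:fringe},
\[
\E\bigl[\|\Lambda-\Lambda'\|\bigm|o_n\bigr]\le\frac{\alpha_n}{z(1-a)}\sum_{x\in B}\deg(x)\,\Q_x\bigl[\|\psi(L^{(J)})-\1_{\{J\ge k\}}\psi(L^{(k)})\|;\,J\ge0\bigr].
\]
The prefactor tends to $u$. As $J$ is finite, the sum is a continuous function of the rooted graph, and it converges in law to the same sum on $(G,o)$. The latter tends to zero when $\kappa\downarrow0$, so that $J\to\infty$, and then $k\to\infty$.

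Summing over the position of the $k$-th ancestor, the branching property gives
\[
\Lambda'=\sum_yh(y)\deg(y)\Phi(y),\qquad\Phi(y)=\E^y_\kappa\Bigl[\sum_{i\text{ in generation }k}\1_{\{X_i\in B\}}\psi(L)\Bigr].
\]
Here $\Phi$ vanishes outside $B(o_n,r+k)$. The measure $\sum_y\deg(y)\Phi(y)$ is obtained from $\Lambda_k$ by replacing the weights $\gw(\tau)$ in the first identity of \eqref{eq:fringe} by $\gw_\kappa(\tau)$. Its mass is at most $\deg(B)$, and its distance from $\Lambda_k$ is at most $\deg(B)\sum_{(\tau,v)}|\gw_\kappa(\tau)-\gw(\tau)|$. The last sum tends to zero as $\kappa\downarrow0$.

It remains to replace $h(y)$ by $h(o_n)$. Since $\E h(x)=\alpha_n/(1-a)$ for every $x$, the second bound in \eqref{eq:harm} shows that the expected proportion of edges along which $h$ changes by more than a given $\eps$ is negligible. By \eqref{eq:small}, so is the probability that $B(o_n,r+k)$ contains such an edge.
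\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(1)]
We have $\E h(o_n)\to uz\le u$. A diagonal argument gives a subsequence along which $(G_n,o_n,h(o_n))$ converges in law for each $\kappa=1/j$, and then a sequence $\kappa\downarrow0$ along which the limits converge to some $(G,o,U)$. Fatou's lemma gives $\E U\le u$.

By Proposition~\ref{prop:cox} and \eqref{eq:small}, the probability that $L_n$ and $L_{\omega_\kappa}$ differ on $B$ is negligible. The total variation distance between two compound Poisson laws is at most the norm of the difference of their L\'evy measures. The claim now follows from Proposition~\ref{prop:levy}, the continuity of $\Lambda_k$, and $\Lambda_k\to\Lambda_\infty$.
\end{proof}

\begin{lemma}\label{lem:inprob}
If $\E\|h-u\|_1$ is negligible, then $(G_n,L_n)$ converges locally in probability to $(G,o,L^u)$.
\end{lemma}

\begin{proof}
Let $F$ be the proportion of vertices whose $r$-ball, decorated by $L_{\omega_\kappa}$, has a given type. Let $F_\infty$ be the probability of this type in $(G,o,L^u)$. By Proposition~\ref{prop:levy} we may replace $\Lambda$ by $u\Lambda_k$, which does not depend on $\cF$. Hence $\E|\E[F|\cF]-F_\infty|$ is negligible.

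The mean conditional variance of $F$ is at most a constant times the probability that some tree of $\omega_\kappa$ meets the $r$-balls around two independent uniform vertices. This probability tends to zero as $n\to\infty$. Indeed, the distance between the two vertices diverges, while the expected number of trees of size more than $\ell$ that meet a set $B$ is at most $\alpha_n\deg(B)\sum_{|\tau|>\ell}|\tau|\gw_\kappa(\tau)$. Proposition~\ref{prop:cox} and \eqref{eq:small} transfer the result to $L_n$.
\end{proof}

\section{Identification of the level}\label{sec4}

Condition (E) does not give a spectral gap, but it gives one on a large subset.

\begin{lemma}\label{lem:core}
Assume \textup{(E)} and let $\eps\in(0,1/4)$. There is $c>0$ such that for large $n$ there is $W\subset V_n$ with $\pi(W)\ge1-\eps$ and
\[
e(S,W\setminus S)\ge c\deg(S)\qquad\text{for all }S\subset W\text{ with }\pi(S)\le\pi(W)/2 .
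\]
\end{lemma}

\begin{proof}
By (E) and \eqref{eq:small} there is $c>0$ with $e(A,A^c)\ge cM$ whenever $\eps\le\pi(A)\le1-\eps$. Start from $W=V_n$ and remove violating sets $S$ one at a time. The union $A$ of the removed sets always satisfies $e(A,A^c)<cM$, and $\pi(A)$ grows by at most $1/2$ in each step. Hence $\pi(A)$ never reaches $\eps$.
\end{proof}

Let $f_W$ be the $\pi$-mean of $f$ over $W$. Cheeger's inequality, applied to the walk that stays put instead of leaving $W$, gives $\int_W(f-f_W)^2\,d\pi\le2c^{-2}\cE(f)$. Also $\pi(W)(f_W-u)=\pi(f)-u-\int_{W^c}(f-u)\,d\pi$. For $f\ge0$ we obtain
\begin{equation}\label{eq:poinc}
\|f-u\|_1\le c^{-1}\sqrt{2\cE(f)}+|\pi(f)-u|+2\int_{W^c}(f+u)\,d\pi .
\end{equation}

We first treat the branching case with finite variance, using two known facts. The height of $T_m$ divided by $\sqrt m$ is tight \cite{ADJ13}. By \cite[Theorem 1.5]{DJ11} there is $C$ such that, for all $s,t\ge0$ and all $m$,
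\begin{equation}\label{eq:pairs}
\E\,\#\{(i,j)\in T_m^2:\ \dist(i,i\wedge j)=s,\ \dist(j,i\wedge j)=t\}\le Cm ,
\end{equation}
where $i\wedge j$ is the last common ancestor.

\begin{lemma}\label{lem:ui}
In the branching case with finite variance and under \textup{(E)}, the functions $f=L_n/\deg$ are uniformly integrable with respect to $\P\otimes\pi$.
\end{lemma}

\begin{proof}
Take $\eps,c,W$ as in Lemma~\ref{lem:core}. Call a path \emph{good} if each of its initial segments has at least half of its entries in $W$. By the maximal ergodic inequality, a stationary walk is good with probability at least $1-2\eps$. Choose $R=O(\sqrt n)$ such that $T_m$ has height at most $R$ with probability at least $1-\eps$. Call $i$ good if its generation is at most $R$ and the positions along its ancestral line, read from $i$ to the root, form a good path. Define $f^*$ as $f$, counting only good individuals. Then $\E\|f-f^*\|_1\le3\eps m/M$, and it suffices to show that $\E\|f^*\|_2^2$ is bounded in $n$.

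Let $K_s(x,y)$ be the probability that a walk of $s$ steps from $x$ is good and ends at $y$. Let $i,j$ be at distances $s,t$ from $i\wedge j$. By reversibility, the probability that both are good and located at $x$ is at most $\pi(x)^2\sum_yK_s(x,y)K_t(x,y)/\pi(y)$. Thus \eqref{eq:pairs} gives
\begin{equation}\label{eq:second}
\E\|f^*\|_2^2\le\frac{Cm}{M^2}\sum_{x\in W}\pi(x)\|g_x\|_2^2,\qquad g_x(y)=\sum_{s\le R}\frac{K_s(x,y)}{\pi(y)} .
\end{equation}

For a walk from $x\in W$ define randomised stopping times by $\vartheta_0=0$ and by letting $\vartheta_{k+1}$ be either $\vartheta_k$ or the time of the next visit to $W$, according to a fair coin. The walk watched on $W$ is reversible and has bottleneck ratio at least $c$. Hence the density with respect to $\pi$ of the position at time $\vartheta_k$ has $L^2$-norm at most $2+\sqrt M\rho^k$, where $\rho=1-c^2/4$. As $P$ is a contraction, the same bound holds at time $\vartheta_k+j$ for each $j\ge0$.

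If $\vartheta_k\le s<\vartheta_{k+1}$, then the walk has made at most $k+1$ visits to $W$ by time $s$. It can be good up to time $s$ only if $s\le2k+1$. Choose $k_0=O(\log n)$ with $\sqrt M\rho^{k_0}\le1$, and treat the times $s\ge\vartheta_{k_0}$ together. We get
\[
\|g_x\|_2\le\sum_{k<k_0}(2k+2)\bigl(2+\sqrt M\rho^k\bigr)+3(R+1)=O(\sqrt n).
\]
So \eqref{eq:second} is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(2) in the branching case]
We verify the assumption of Lemma~\ref{lem:inprob}. Let $f=L_n/\deg$. By Proposition~\ref{prop:cox}, $\E\|h-\E[f|\cF]\|_1$ is negligible.

Assume (E). By Lemma~\ref{lem:ui}, $\limsup_{\kappa\downarrow0}\limsup_n\E\|h-h\wedge b\|_1$ tends to zero as $b\to\infty$. Apply \eqref{eq:poinc} to $h\wedge b$. The first term is negligible by \eqref{eq:harm}. The second is at most $\|h-h\wedge b\|_1+|\pi(h)-u|$, and $\E|\pi(h)-u|$ is negligible. The third has expectation at most $4u\eps+o(1)$, because $W$ is deterministic and $\E h$ is constant. Let $b\to\infty$ and $\eps\downarrow0$.

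Assume (S), and write $\tilde\lambda=(1+\lambda)/2$. A normalised eigenfunction $\phi$ with eigenvalue $\lambda$ satisfies $\langle f,\phi\rangle_\pi=M^{-1}\sum_i\phi(X_i)$ and $\E[\phi(X_i)\phi(X_j)|T_m]=\lambda^{\dist(i,j)}$. By \eqref{eq:pairs}, for $t\ge1$,
\begin{equation}\label{eq:spec}
\E\Bigl\|\tilde P^tf-\frac mM\Bigr\|_2^2\le\frac{Cm}{M^2}\sum_{|\lambda|<1}\frac{\tilde\lambda^{2t}}{(1-|\lambda|)^2}.
\end{equation}
As $t\to\infty$, the summand tends to zero uniformly over $\lambda\le1-\eps$. By (S), the right-hand side vanishes as $n\to\infty$ and then $t\to\infty$. By Jensen's inequality the same bound holds for $\E[f|\cF]$. For fixed $t$, $\E\|h-\tilde P^th\|_1$ is negligible by \eqref{eq:harm}. Hence so is $\E\|h-u\|_1$.
\end{proof}

\begin{remark}\label{rem:transient}
In both cases $f$ is uniformly integrable; under (S) use \eqref{eq:spec} and $f\le2\tilde Pf$. Hence $\E[L^u(o)/\deg(o)]=u$. By \eqref{eq:campbell} below, the $\IT$-indexed walk on $G$ is almost surely transient, and $\Xi$ has occupation measure $\deg$.
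\end{remark}

A path has no bushes to speak of, so it needs a different approximation. Let $\omega^\ell$ be the Poisson process that starts a Poisson$(u\deg(x)/\ell)$ number of walks at each vertex $x$ and keeps the first $\ell$ positions of each.

\begin{proposition}\label{prop:path}
Assume \textup{(E)} in the path case. For every $\delta>0$ there are arbitrarily large $\ell$ such that, for large $n$, there is a coupling with $\E\sum_x|L_n(x)-L_{\omega^\ell}(x)|\le\delta n$.
\end{proposition}

\begin{proof}
We have $\frac1n\Tr\tilde P^t\to p_t:=\E\tilde P^t(o,o)$, and $p_t\to0$ because $G$ is infinite. Choose $\ell=\ell(t)$ with $\ell/t\to\infty$ and $p_t\ell/t\to0$. Limits are taken as $n\to\infty$ and then $t\to\infty$. Put $N=\lfloor m/\ell\rfloor$.

Let $\mu$ be the law of a walk $w=(w_0,\dots,w_\ell)$ started from the measure $\deg/\ell$. Take a Poisson process of pairs $(w,s)$, $s>0$, with intensity $\mu\otimes ds$. The points with $s\le u$, with their last positions dropped, form $\omega^\ell$. Let $Y_1$ be independent with law $\pi$, and let $h_0=0$. Recursively put
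\[
g_i(x)=\frac{\ell\,\tilde P^t(Y_i,x)}{\deg(x)},\qquad h_i=h_{i-1}+\xi_ig_i ,
\]
where $\xi_i$ is the smallest number for which a new point $(w^i,s_i)$ satisfies $s_i\le h_i(w^i_0)$. Then set $Y_{i+1}=w^i_\ell$. This is the soft local time construction of \cite{PT15}. Given the past, $\xi_i$ is standard exponential and independent of $w^i$, which has law $g_i(w_0)\mu(dw)$.

It follows that the $\xi_i$ are i.i.d.\ and independent of $(Y_i)$, and that $(Y_i)$ is a stationary chain with kernel $\tilde P^tP^\ell$. Moreover $w^1,w^2,\dots$ are distributed as successive segments of one stationary walk, separated by independent Binomial$(t,1/2)$ numbers of steps. We can therefore realise the walk so that $L_n$ differs from the field of $w^1,\dots,w^N$, with last positions dropped, by at most $2Nt+\ell$ in total.

Put $h=h_N$. Then $\E h(x)=N\ell/M\to u$ for every $x$, and $\pi(h)=\frac\ell M\sum_{i\le N}\xi_i\to u$ in $L^1$. A normalised eigenfunction satisfies $\langle h,\phi\rangle_\pi=\frac\ell M\tilde\lambda^t\sum_i\xi_i\phi(Y_i)$ and $|\E\phi(Y_i)\phi(Y_j)|\le\tilde\lambda^{t|i-j|}$. Since $(1-\lambda)\tilde\lambda^t/(1-\tilde\lambda^t)\le2/t$,
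\[
\E\,\cE(h)\le\frac{2N\ell^2}{M^2}\sum_{\lambda<1}\frac{(1-\lambda)\tilde\lambda^{2t}}{1-\tilde\lambda^t}\le\frac{4m}{M}\,\frac\ell t\,\frac{\Tr\tilde P^t}{M}\to0 .
\]
By \eqref{eq:poinc}, $\E\|h-u\|_1\to0$.

For a standard exponential $\xi$ and Lipschitz $F$ one has $\E F'(\xi)=\E F(\xi)-F(0)$. Therefore
\[
\P(s_i>u\mid\text{past})=\sum_x\frac{\deg(x)}\ell\,\E\bigl[(h_i(x)-u)_+-(h_{i-1}(x)-u)_+\bigm|\text{past}\bigr].
\]
Summing over $i$, the expected number of $i\le N$ with $s_i>u$ is at most $\frac M\ell\E\|h-u\|_1$. There are on average $uM/\ell$ points with $s\le u$, and $N$ points are used. Altogether
\[
\E\sum_x|L_n(x)-L_{\omega^\ell}(x)|\le2Nt+\ell+2M\,\E\|h-u\|_1+|uM-N\ell| ,
\]
and the right-hand side divided by $n$ tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(2) in the path case]
The process $\omega^\ell$ is defined locally and has finite range of dependence. Hence $(G_n,L_{\omega^\ell})$ converges locally in probability to the same model on $(G,o)$. There the L\'evy measure of the field on a ball $B$ is
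\[
\frac u\ell\sum_{j=0}^{\ell-1}\sum_{x\in B}\deg(x)\,\Q_x\bigl[\psi(L^{[-j,\ell-j)})\bigr],
\]
where $L^I$ counts the visits at times in $I$. This tends to $u\Lambda_\infty$ as $\ell\to\infty$. We conclude with Proposition~\ref{prop:path} and \eqref{eq:small}.
\end{proof}

\section{The infinite clusters of the vacant set}\label{sec5}

In this section $(G,o)$ is any infinite unimodular random rooted graph with $\E\deg(o)<\infty$, and $d$ is any offspring distribution with mean one. We use the following standard facts from \cite{AL07}. Local limits of decorated finite graphs are unimodular, that is, they obey the mass transport principle. A property that holds almost surely at the root holds almost surely at every vertex. Under the law $\hat\P$ biased by $\deg(o)$, the decorated graph together with an independent two-sided walk $(X_s)_{s\in\Z}$ from $o$ is stationary under time shifts. In particular, mass can also be transported between times.

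The components of a set $\cV$ of vertices are called \emph{clusters}. We write $C(o)$ for the cluster of $o$ and $B_\cV(x,r)$ for balls in the graph induced on $\cV$.

\begin{definition}
A set of vertices is \emph{transient} if simple random walk on $G$ almost surely visits it only finitely often. A cluster is \emph{thin} if it is infinite, transient and has finitely many ends.
\end{definition}

\begin{theorem}\label{thm:thin}
For every $u>0$, almost surely $\cV^u$ has no thin cluster.
\end{theorem}

The next lemma is our substitute for insertion tolerance.

\begin{lemma}\label{lem:surgery}
For almost every $G$ the following holds. Let $\Omega_0$ be an almost sure event for the interlacement $\omega$ at level $u$. Then almost surely, for every finite set $B$, there is $\omega'\in\Omega_0$ such that $\cV(\omega')\supset\cV(\omega)\cup B$ and each transient cluster $C$ of $\cV(\omega)$ has only finitely many neighbours in $\cV(\omega')\setminus C$.
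\end{lemma}

\begin{proof}
Mecke's formula and \eqref{eq:campbell} give, for $F\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{\tr\in\omega}\sum_{i\in\tr:\,X_i=x}F(\omega-\tr,\tr,i)=u\deg(x)\,\Q_x\bigl[\E F(\omega,\tr,v_0);\ \tr\text{ transient}\bigr].
\end{equation}
In particular, adding to $\omega$ an independent $\Q_x$-tree, conditioned to be transient, gives a law that is absolutely continuous with respect to that of $\omega$.

\smallskip\noindent\textbf{The branching case.} To \emph{prune} at an individual is to delete its strict descendants, of which there are finitely many. Under $\Q_x$, the tree pruned at $v_0$ has the law of the tree conditioned on $v_0$ being childless, an event of probability $d(0)>0$. By \eqref{eq:mecke}, almost surely every single pruning of $\omega$ lies in $\Omega_0$. By induction the same holds for every finite sequence of prunings. Finitely many trees of $\omega$ meet $B$. In each of them the finitely many individuals in $B$ have a common strict ancestor. Prune at these ancestors. Then $B$ becomes vacant, and only finitely many vertices change their state.

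\smallskip\noindent\textbf{The path case.} If $G$ is recurrent then $\omega$ is empty, so assume that $G$ is transient. Let $N_k^\omega(C)$ be the set of vertices within distance one of $C$ that are visited by at most $k$ trajectories of $\omega$. Let $X$ be an independent two-sided walk from $o$.

\emph{Step 1.} Consider either the clusters of $\cV(\omega)$ or those of $\cV(\omega+X)$. Suppose that a rule commuting with time shifts assigns a time $s(C)$ to some of them. We claim that, almost surely, $X$ visits $N_k^\omega(C)$ only finitely often for each such $C$.

Let the time of the first visit to a vertex $y$ send unit mass to $s(C)$ for each $C$ with $y\in N_k^\omega(C)$. There are at most $\deg(y)$ such clusters. Put $\capa(o)=\Xi(L(o)>0)$. By \eqref{eq:campbell}, time $0$ is the first visit to $o$ with probability $\capa(o)/\deg(o)$. Under $\hat\P$ the expected mass sent from time $0$ is at most
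\[
\frac1{\E\deg(o)}\,\E\Bigl[\deg(o)\capa(o)\,e^{-u\capa(o)}\sum_{j\le k}\frac{(u\capa(o))^j}{j!}\Bigr]<\infty .
\]
So every time receives finite mass. As each vertex is visited finitely often, the claim follows.

\emph{Step 2.} Apply Step 1 to $\cV(\omega)$, with $s(C)$ the time of the first visit to $C$ when there is one. If $C(o)$ is transient, this time exists, and so $N_k^\omega(C(o))$ is transient. Hence, almost surely, $N^\omega_k(C)$ is transient for all $k$ and all transient clusters $C$ of $\cV(\omega)$.

\emph{Step 3.} Suppose that, with positive probability, $\cV(\omega+X)$ has a transient cluster $C$ such that $X$ visits $N_k^\omega(C)$ at infinitely many positive times. By Step 2 and absolute continuity, the set $N^\omega_{k+1}(C)\subset N_{k+2}^{\omega+X}(C)$ is transient. A further independent two-sided walk $X'$ from $o$ visits it only finitely often. So $X'$ removes finitely many vertices from $C$ and leaves finitely many clusters of $\cV(\omega+X+X')$. For one of these, say $C'$, the walk $X$ visits $N_k^\omega(C')$ at infinitely many positive times.

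Now exchange the pasts. Let $Y$ consist of the past of $X'$ and the future of $X$, let $Y'$ consist of the other two halves, and put $\tilde\omega=\omega+Y'$. The vacant set is unchanged, so $C'$ is a cluster of $\cV(\tilde\omega+Y)$. Since
\[
N_k^\omega(C')\subset N_{k+1}^{\tilde\omega}(C')\subset N^\omega_{k+1}(C),
\]
the walk $Y$ visits $N_{k+1}^{\tilde\omega}(C')$ infinitely often, and there is a first such visit. But the law of $(\tilde\omega,Y)$ is absolutely continuous with respect to that of $(\omega,X)$. This contradicts Step 1, applied with the time of this first visit.

By Step 3, time reversal and \eqref{eq:mecke}, almost surely each trajectory of $\omega$ visits $N_k^\omega(C)$ only finitely often, for all $k$ and all transient clusters $C$ of $\cV(\omega)$. Let $\omega'$ consist of the trajectories that avoid $B$. Its law is that of $\omega$ conditioned on an event of positive probability, so $\omega'\in\Omega_0$ almost surely. If $k$ trajectories were removed, each neighbour of $C$ in $\cV(\omega')\setminus C$ lies in $N_k^\omega(C)$ and on a removed trajectory. There are finitely many such vertices.
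\end{proof}

Let $\cY_r$ be the set of $x\in\cV$ such that removing $B_\cV(x,r)$ from the cluster of $x$ leaves at least three infinite components. If that cluster has at least three ends, then $x\in\cY_r$ for all large $r$.

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $\Omega_0$ be the event that no cluster with at least three ends has a finite subset whose removal leaves an infinite component with finitely many ends. It is well known that $\Omega_0$ is almost sure, see \cite{LS99,AL07}, and we recall why. If $C$ violates it, there is a finite connected $F\subset C$ such that $C\setminus F$ has a one-ended component $C_0$. Choose $r$ with $C\cap\cY_r\neq\emptyset$. All points of $C_0\cap\cY_r$ are within distance $r$ of $F$. Let each vertex distribute unit mass equally among the points of $\cY_r$ nearest to it within its cluster. The infinite set $C_0$ sends all its mass to a finite set, contrary to the mass transport principle.

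Suppose that $C(o)$ is thin with positive probability. On this event an independent walk returns infinitely often to the union of the thin clusters, by Poincar\'e recurrence. It visits each of them finitely often, so there are infinitely many. Take three, $C_1,C_2,C_3$, and a finite connected set $B$ meeting all three. For $\omega'$ as in Lemma~\ref{lem:surgery}, they lie in one cluster of $\cV(\omega')$, and they are distinct components of the complement of a finite subset of that cluster. This contradicts $\omega'\in\Omega_0$.
\end{proof}

We now turn Theorem~\ref{thm:thin} into a statement about cutting. Let $\cS$ be a family of disjoint finite subsets of $\cV$, called \emph{cells}. An edge with both endpoints in $\cV$ is \emph{cut} if some cell contains exactly one of them.

\begin{proposition}\label{prop:cells}
Let $(G,o,\cV)$ be unimodular, with almost surely no thin cluster, and let $\eps,c>0$. There is $\delta>0$ with the following property. Let $(G,o,\cV,W,\cS)$ be a unimodular extension in which $e(S,W\setminus S)\ge c\deg(S)$ for all finite $S\subset W$, and in which the expected number of cut edges at $o$ is at most $\delta$. Then
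\[
\P\bigl(o\in W,\ o\text{ lies in a cell},\ |C(o)|=\infty\bigr)\le\eps .
\]
\end{proposition}

\begin{proof}
Consider a sequence of such extensions with $\delta\to0$, and let $A$ be the event that $o$ lies in $W$ and in a cell. For an invariant set $Z$, mass transport bounds the probability that $o$ has a neighbour in $Z$ by $\E[\deg(o);o\in Z]$. Since $\deg(o)$ is integrable, iteration gives for every $r$
\begin{equation}\label{eq:nocut}
\P\bigl(\text{some cut edge has an endpoint in }B(o,r)\bigr)\to0 .
\end{equation}
An infinite cluster has infinitely many ends or is not transient. We treat the two cases in turn.

\smallskip\noindent\textbf{Clusters with many ends.} Let $I$ be the set of $x\in\cY_r$ such that $B_\cV(x,r)$ is contained in a cell. Fix a cell $S$. Order $I\cap S$ at random and keep the points that come first within distance $2r$. This shows that $I\cap S$ contains at least $\sum_{x\in I\cap S}1/|B(x,2r)|$ points whose balls $B_\cV(x,r)$ are disjoint. Contracting these balls turns them into trifurcation points, and by the counting argument of \cite{BK89} their number is at most $e(S,\cV\setminus S)$. Averaging over cells by mass transport gives
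\[
\E\bigl[\1_{\{o\in I\}}/|B(o,2r)|\bigr]\le\delta .
\]
Hence $\P(o\in I)\to0$, and by \eqref{eq:nocut} also $\P(A,\,o\in\cY_r)\to0$. As $r$ is arbitrary, the probability that $A$ holds and $C(o)$ has at least three ends tends to zero.

\smallskip\noindent\textbf{Clusters that are not transient.} On $A$ let $S$ be the cell of $o$, and put
\[
N=\#\{s\ge0:X_s\in S\cap W\},\qquad N'=\#\{s\in\Z:X_s\in S\}.
\]
By Cheeger's inequality, the kernel of the walk watched on $W$ has norm at most $1-c^2/2$ on $\ell^2(W,\deg)$. So the Green function $g$ of $G$ satisfies $\sum_{x,y\in S\cap W}\deg(x)g(x,y)\le2c^{-2}\deg(S)$. Averaging over cells gives $\hat\E[N;A]\le2c^{-2}$.

Let each time at which the walk is in a cell send unit mass to each of the last $k$ visits to the intersection of that cell with $W$. This gives $\hat\E[N';A,N\le k]\le k$. Together,
\[
\hat\P(A,\,N'\ge k^2)\le(2c^{-2}+1)/k .
\]
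If $X$ visits $C(o)$ infinitely often, then $k^2$ of these visits occur in $B_\cV(o,R)$ for a finite random $R$ whose law does not depend on the extension. By \eqref{eq:nocut}, the probability that $A$ holds and this ball is not contained in $S$ tends to zero. Since $k$ is arbitrary, we get $\hat\E[\varrho;A]\to0$, where $\varrho$ is the conditional probability that $X$ visits $C(o)$ infinitely often. Now $\varrho$ is a function of $(G,o,\cV)$ and is positive when $C(o)$ is not transient. Hence $\P(A,\,C(o)\text{ not transient})\to0$.
\end{proof}

\section{The giant component}\label{sec6}

The preceding sections verify the assumptions of the following criterion. A \emph{Cox process} is a Poisson process with random intensity. For a point process $\omega$ of subsets of $V_n$, the complement of their union is again denoted by $\cV(\omega)$.

\begin{theorem}\label{thm:crit}
Assume \textup{(E)}. Let $\cV_n\subset V_n$ be any random sets with the following properties.
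\begin{enumerate}
\item[(a)] $(G_n,\cV_n)$ converges locally in probability to some $(G,o,\cV)$ that almost surely has no thin cluster.
\item[(b)] There is $C_0$ such that for every $\delta>0$ there is $\ell$ for which the following holds for large $n$. One can couple $\cV_n$ with a Cox process $\omega$ of sets of size at most $\ell$ so that $\E|\cV_n\triangle\cV(\omega)|\le\delta n$, and each $x$ lies in at most $C_0\deg(x)$ sets of $\omega$ on average.
\end{enumerate}
Put $\theta=\P(|C(o)|=\infty)$. Then $|\cC_1|/n\to\theta$ and $|\cC_2|/n\to0$ in probability.
\end{theorem}

Call $H\subset V_n$ \emph{$(D,K)$-expanding} if its vertices have degree at most $D$ in $G_n$ and $e(S,H\setminus S)\ge|S|/D$ for all $S\subset H$ with $|S|\le K$. The point of the next lemma is that $D$ does not depend on $K$.

\begin{lemma}\label{lem:H}
Assume \textup{(E)} and \textup{(a)}. For every $\eps\in(0,1)$ there is $D$ such that, for every $K$ and all large $n$, with probability at least $1-\eps$ the set $\cV_n$ contains a $(D,K)$-expanding set of size at least $(\theta-\eps)n$.
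\end{lemma}

\begin{proof}
Put $\eps'=\eps^2/8$. Lemma~\ref{lem:core} gives $c$ and sets $W_n$ with $|V_n\setminus W_n|\le\eps'n$. Take $\delta$ from Proposition~\ref{prop:cells} for $\eps'$ and $c$. Choose $D$ with
\[
2/D+2\sup_n\E[\deg(o_n);\deg(o_n)>D]\le\min(\delta,\eps/2).
\]
Start from $H=\{x\in\cV_n:\deg(x)\le D\}$. As long as there is a connected $S\subset H$ with $|S|\le K$ and $e(S,H\setminus S)<|S|/D$, remove it and declare it a cell. The final set $H$ is $(D,K)$-expanding. The number of cut edges is at most $n/D$ plus the total degree of the vertices of degree more than $D$. So the expected number of cut edges at $o_n$ is at most $\delta$.

It suffices to prove the claim along subsequences on which $(G_n,o_n)$, decorated with $\cV_n$, $W_n$ and the cells, converges in law. Proposition~\ref{prop:cells} applies to the limit. Hence there is $k$ with $\P(o\text{ lies in a cell},\,|C(o)|\ge k)<3\eps'$. By Markov's inequality, for large $n$ and with probability at least $1-3\eps/4$, at most $\eps n/2$ vertices lie both in a cell and in a cluster of size at least $k$. By (a), clusters of size at least $k$ cover at least $(\theta-\eps/4)n$ vertices with probability tending to one. At most $\eps n/4$ vertices have degree more than $D$. The remaining vertices of these clusters belong to $H$.
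\end{proof}

\begin{lemma}\label{lem:prune}
If $H$ is $(D,K)$-expanding and $Z\subset H$, then $H\setminus Z$ contains a $(4D,K)$-expanding set of size at least $|H|-3D^2|Z|$.
\end{lemma}

\begin{proof}
Starting from $H\setminus Z$, successively remove sets $S_j$ of size at most $K$ that send fewer than $|S_j|/(4D)$ edges to what remains. An edge from $S_j$ to $H\setminus S_j$ either ends in $Z$ or was counted at one of the removals, and an edge leaves at most two of the sets. Thus
\[
\frac1D\sum_j|S_j|\le\sum_je(S_j,H\setminus S_j)\le D|Z|+\frac1{2D}\sum_j|S_j| ,
\]
so that $\sum_j|S_j|\le2D^2|Z|$.
\end{proof}

\begin{lemma}[Few sparse cuts]\label{lem:net}
For all $D\in\N$ and $\zeta>0$ there is $\eta>0$ such that for every $\gamma>0$ there is $K$ with the following property. Every $(D,K)$-expanding $H\subset V_n$ has a family $\cN$ of at most $e^{\gamma n}$ subsets such that each $A\subset H$ with $e(A,H\setminus A)\le\eta n$ satisfies $|A\triangle A'|\le\zeta n$ for some $A'\in\cN$.
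\end{lemma}

\begin{proof}
We work in $\ell^2(H)$ with counting measure. Let $\Delta_H$ be the Laplacian of the graph induced on $H$, and put $Q=I-\Delta_H/(2D)$, which has spectrum in $[0,1]$. By Cheeger's inequality, $\langle f,(I-Q)f\rangle\ge b\langle f,f\rangle$ with $b=1/(4D^4)$ whenever $f$ is supported on at most $K$ vertices. If $(D+1)^t\le K$, then balls of radius $t$ have at most $K$ vertices, and so $Q^t(x,x)\le(1-b)^t$. Taking the trace, the span $\mathcal U$ of the eigenvectors with eigenvalue above $1-b/2$ has dimension at most $n\bigl(\frac{1-b}{1-b/2}\bigr)^t$.

Put $\eta=Db\zeta/16$. If $e(A,H\setminus A)\le\eta n$, then $\langle\1_A,(I-Q)\1_A\rangle\le\eta n/(2D)$, so $\1_A$ is within distance $\sqrt{\zeta n}/4$ of $\mathcal U$. Let $\cN$ be a maximal family of such sets whose pairwise symmetric differences exceed $\zeta n$. Their projections to $\mathcal U$ are $\sqrt{\zeta n}/2$-separated and have norm at most $\sqrt n$. Comparing volumes gives $|\cN|\le(1+4/\sqrt\zeta)^{\dim\mathcal U}$. This is at most $e^{\gamma n}$ if $t$, and then $K$, is large.
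\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
For every $k$, the sum $|\cC_1|+|\cC_2|$ is at most $2k$ plus the number of vertices in clusters of size at least $k$. By (a) it is at most $(\theta+o(1))n$ in probability. It remains to bound $|\cC_1|$ from below when $\theta>0$. Fix $0<\eps<\theta/10$.

\smallskip\noindent\textbf{Constants.} We choose them in the following order.
\begin{itemize}
\item Take $D$ from Lemma~\ref{lem:H}, and $q\in(0,1/2)$ with $2qC_0M\le\eps^2n/(6D^2)$ for all $n$.
\item By (E), take $\alpha>0$ such that $e(A,A^c)\ge4\alpha n$ whenever $|A|,|A^c|\ge\eps n/2$. Take an integer $R\ge\sup_nM/(\alpha n)$.
\item By uniform integrability, take $D'\ge4D$ such that, for all $n$,
\[
\sum_x\deg(x)\Bigl(\1_{\{\deg(x)>D'\}}+\min\bigl(1,2C_0\deg(x)/D'\bigr)\Bigr)\le\eps\alpha n .
\]
\item Put $p=q^{RD'}$ and $\zeta=\min(\eps/2,\,p\alpha/(8D))$. Take $\eta$ from Lemma~\ref{lem:net} for $4D$ and $\zeta$. We may assume $\eta\le p\alpha/2$.
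\item Put $\delta=\min(\eps^2/(6D^2),\,\eps\eta/(2D'))$, and take $\ell$ and $\omega$ from (b).
\item Put $\gamma=p^2\alpha^2/(\ell^2D'^3)$, and take $K$ from Lemma~\ref{lem:net}.
\end{itemize}
Note that $\eta$ is fixed before the approximation error $\delta$ and the size $\ell$ of the pieces.

\smallskip\noindent\textbf{Adding sets.} Obtain $\omega^+$ by adding to $\omega$ a conditionally independent Poisson process with $q/(1-q)$ times its intensity. Given $\omega^+$, the process $\omega$ arises by deleting each set independently with probability $q$. We have $\E|\cV_n\setminus\cV(\omega^+)|\le\eps^2n/(3D^2)$. By Markov's inequality and Lemmas~\ref{lem:H} and~\ref{lem:prune}, with probability at least $1-2\eps$ the set $\cV(\omega^+)$ contains a $(4D,K)$-expanding set $H$ with $|H|\ge(\theta-2\eps)n$.

Call a vertex \emph{bad} if its degree exceeds $D'$ or if it lies in more than $D'$ sets of $\omega^+$. With probability at least $1-\eps$, the bad vertices have total degree at most $\alpha n$. We condition on an $\omega^+$ for which both events hold. We choose $H$, and the family $\cN$ of Lemma~\ref{lem:net}, as functions of $\omega^+$.

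\smallskip\noindent\textbf{Sprinkling.} Let $A'\in\cN$ satisfy $|A'|,|H\setminus A'|\ge\eps n/2$. By Menger's theorem, $G_n$ contains at least $4\alpha n$ edge-disjoint paths from $A'$ to $H\setminus A'$. At most $\alpha n$ of them have more than $R$ vertices, and at most $\alpha n$ contain a bad vertex. Discard these. Each of the remaining paths, at least $2\alpha n$ in number, lies in $\cV(\omega)$ with conditional probability at least $p$.

At most $D'n$ sets of $\omega^+$ meet the remaining paths, and each meets at most $\ell D'$ of them. By the bounded differences inequality, fewer than $p\alpha n$ of these paths lie in $\cV(\omega)$ with probability at most $e^{-2\gamma n}$. So with probability at least $1-e^{-\gamma n}$ there are $p\alpha n$ vacant paths for every such $A'\in\cN$ simultaneously.

On this event, call $A\subset V_n$ \emph{balanced} if $|A\cap H|\ge\eps n$ and $|H\setminus A|\ge\eps n$. We claim that every balanced $A$ is left by at least $\eta n$ edges whose endpoints lie in $\cV(\omega)$ and have degree at most $D'$. This is clear if $e(A\cap H,H\setminus A)>\eta n$. Otherwise take $A'\in\cN$ with $|A'\triangle(A\cap H)|\le\zeta n$. Of the vacant paths from $A'$ to $H\setminus A'$, at most $4D\zeta n\le p\alpha n/2$ have an endpoint in this symmetric difference. The others run from $A$ to $A^c$, which proves the claim.

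\smallskip\noindent\textbf{Return to $\cV_n$.} With probability at least $1-\eps$ we have $|\cV(\omega)\setminus\cV_n|\le\eta n/(2D')$. Then every balanced set is left by an edge with both endpoints in $\cV_n$. Partition $V_n$ into the clusters of $\cV_n$ and the singletons outside $\cV_n$. No union of classes is balanced. Since $|H|\ge3\eps n$, some class contains at least $\eps n$ points of $H$, and hence more than $|H|-\eps n$ of them. We have shown that
\[
\liminf_{n\to\infty}\P\bigl(|\cC_1|\ge(\theta-3\eps)n\bigr)\ge1-4\eps . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:giant}]
Assumption (a) follows from Theorems~\ref{thm:local}(2) and~\ref{thm:thin}. Assumption (b) holds with $C_0=2u$. In the path case we use the ranges of the paths in Proposition~\ref{prop:path}. In the branching case we use Proposition~\ref{prop:cox} with small $\kappa$ and keep the ranges of the trees of size at most $\ell$. The discarded trees have expected total size $\alpha_nM\sum_{|\tau|>\ell}|\tau|\gw_\kappa(\tau)$, which is at most $\delta n/2$ for large $\ell$. Neither (a) nor (b) is affected by altering $o(n)$ vertices, in view of \eqref{eq:small}.
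\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
Let $u_j\to u>0$. If $j(n)\to\infty$ slowly enough, taking every large value, then Theorem~\ref{thm:giant} provides sizes $m_n$ with $m_n/M-u_{j(n)}\to0$ and $|\cC_1|/n-\theta(u_{j(n)})\to0$ in probability. The same theorem gives $|\cC_1|/n\to\theta(u)$. Hence $\theta(u_j)\to\theta(u)$.

For large $n$, the expected total degree of the visited vertices is at most $\sum_x\deg(x)\min(1,2u\deg(x))$. This is an arbitrarily small multiple of $n$ if $u$ is small. By (E), deleting so few edges leaves a component of density close to one. Hence $\theta(u)\to1=\theta(0)$ as $u\downarrow0$. The remaining claims follow because $\theta$ is non-increasing.
\end{proof}

\appendix
\section{The interlacement measure}\label{app}

For completeness we justify Definition~\ref{def:xi}; compare \cite{Szn10,Zhu18,DM21}. As in \cite{DM21}, individuals may be given independent uniform labels, so that trees have no symmetries.

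\begin{lemma}
Formula \eqref{eq:xi} defines a $\sigma$-finite measure on transient trees, and for $F\ge0$
\begin{equation}\label{eq:campbell}
\Xi\Bigl[\sum_{i:\,X_i=x}F(\tr,i)\Bigr]=\deg(x)\,\Q_x\bigl[F(\tr,v_0);\ \tr\text{ transient}\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Explore the tree outwards from $v_0$. An individual found at $y$ has a new neighbour at a given vertex adjacent to $y$ with conditional probability at least $(1-d(0))/\deg(y)$. By the conditional Borel--Cantelli lemma, $L$ is almost surely finite everywhere or infinite everywhere. So \eqref{eq:xi} charges only transient trees.

The measure $\Q=\sum_x\deg(x)\Q_x$ satisfies
\[
\Q\Bigl[\sum_iF(\tr,v_0,i)\Bigr]=\Q\Bigl[\sum_iF(\tr,i,v_0)\Bigr].
\]
In the path case this is stationarity. In the branching case, decompose according to the last common ancestor $v_k$ of $v_0$ and $i$. By \eqref{eq:fringe}, its fringe with the two distinguished individuals has weight $\gw(\tau)$, which is symmetric in the two. The rest of the tree is independent, with a law that does not depend on $k$. The positions are handled by reversibility.

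For $B\subset B'$, apply this symmetry to $F(\tr)\1_{\{X_i\in B,\,X_j\in B'\}}/(L(B)L(B'))$. This shows that the formulas \eqref{eq:xi} are consistent. Applying it to $F(\tr,j)\1_{\{X_i=X_j=x\}}/L(x)$ gives \eqref{eq:campbell}.
\end{proof}

\begin{remark}
Consider the branching case. The \emph{$B$-entrance} of a tree is the set of individuals in $B$ without a strict ancestor in $B$. By \eqref{eq:campbell}, the restriction of $\Xi$ to the trees that hit $B$ is obtained from $\Q$, on transient trees, by requiring $v_0$ to be in the $B$-entrance and dividing by the size of the entrance. On this event $v_1,v_2,\dots$ avoid $B$, so the members of the entrance start independent branching random walks. Thus $\Xi$ is a branching quasi-process in the sense of \cite{DM21}. By Remark~\ref{rem:transient}, the intensity $u\Xi$ of the limit in Theorem~\ref{thm:local}(2) is the one with occupation measure $u\deg$.
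\end{remark}

\end{document}
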